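\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\begin{abstract}
We prove that solvability of the Strominger system is neither open nor closed in holomorphic families of simply connected threefolds. This holds for both signs of the slope parameter, for the Chern connection, and for instanton connections, which give solutions of the heterotic equations of motion. If the connection is required to come from a Hermite-Einstein metric on the holomorphic tangent bundle, the failure occurs even in families all of whose fibres are balanced: solvability is not open for either sign, and it is not closed for negative slope.
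\end{abstract}

\title[The Strominger system in holomorphic families]{The Strominger system in families of simply connected and of balanced threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\noindent
Yau's theorem \cite{Yau} provides a distinguished metric in each K\"ahler class of a compact threefold with trivial canonical bundle. When the threefold $X$ is not K\"ahler, heterotic string theory proposes a substitute, the system of Strominger and Hull \cite{Str,Hull}. Its unknowns are a conformally balanced metric $F$ and an instanton $A$, coupled by the anomaly cancellation equation
\begin{equation}\label{anomaly}
i\partial\db F=\frac{\alpha'}{4}\left(\tr\Omega\wedge\Omega-\tr\Omega^A\wedge\Omega^A\right).
\end{equation}
The real number $\alpha'\neq0$ is the slope parameter, and $\Omega$ is the curvature of a metric connection $\nabla$ on the tangent bundle.

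The system depends on the choice of $\nabla$, and three choices have received particular attention. Li and Yau \cite{LY} and Fu and Yau \cite{FY1,FY2} use the Chern connection of $F$. The heterotic equations of motion hold when $\nabla$ is an instanton \cite{FIUV,Iv}, and solutions of this kind are given in \cite{FIUV,OUV,GF}. Finally, one may ask that this instanton come from a Hermite-Einstein metric on the holomorphic tangent bundle, as in \cite{AG} and \cite[\S2.2]{GRST}. We speak of \emph{Chern}, \emph{instanton} and \emph{Hermite-Einstein solutions}, respectively.

Ivanov and Ugarte \cite{IU} proved that the \emph{Strominger property}, which is the existence of a solution for some $\nabla$, is neither open nor closed under holomorphic deformations. Their examples are nilmanifolds. In the solutions they construct, $\nabla$ is the Strominger-Bismut connection and its curvature is not of type $(1,1)$, so these solutions are of none of the three kinds above. Some cases of non-openness for the special connections can be read off from solutions on the Iwasawa manifold \cite{CCDLMZ,GM} together with \cite{AB}. In all these families the solutions disappear because balanced metrics disappear, as in \cite{AB,COUV}. In the positive direction, Garcia-Fernandez, Rubio, Shahbazi and Tipler \cite{GRST} obtained a stability theorem, assuming a non-degeneracy condition and the constancy of certain Aeppli and Bott-Chern numbers.

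This leaves two questions. Does the failure persist for simply connected manifolds and for the usual connections? Can it occur when all the fibres are balanced? We prove the following, where every fibre is a compact threefold with trivial canonical bundle.

\begin{enumerate}[\rm(A)]
\item There are two holomorphic families of \emph{simply connected} threefolds over a disc $\Delta$, whose balanced fibres lie exactly over $\{0\}$ and exactly over $\Delta-\{0\}$, respectively. Every balanced fibre has a Chern solution and an instanton solution for every $\alpha'\neq0$ (Theorems~\ref{not-open} and~\ref{not-closed}).
\item There is a family of simply connected \emph{balanced} threefolds in which, for every $\alpha'\ne0$, the central fibre is the only one with a Hermite-Einstein solution (Theorem~\ref{HE-not-open}).
\item There is a family of \emph{balanced} threefolds in which, for every $\alpha'<0$, the central fibre is the only one without a Hermite-Einstein solution (Theorem~\ref{HE-not-closed}).
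\end{enumerate}

Statement (A) implies the non-openness and non-closedness proved in \cite{IU}. All the non-existence assertions cover arbitrary metrics and arbitrary gauge bundles. We do not know whether (C) has an analogue for $\alpha'>0$; see Remark~\ref{open-cases}.

Section~\ref{sec-system} fixes the terminology. In Section~\ref{sec-K3} we decide when a principal elliptic bundle over a K3 surface carries each kind of solution. The existence part rests on the ansatz of Goldstein and Prokushkin \cite{GP} and is essentially known from \cite{FY1,FY2,BBFTY,GF}. In Section~\ref{sec-families} we choose curves of K3 periods along which these criteria jump, and obtain (A) and (B). Section~\ref{sec-Ghys} proves (C). There we solve the system on some of Ghys' deformations \cite{Ghys} of a quotient of ${\rm PSL}(2,\CC)$, and let them degenerate to a manifold whose tangent bundle has no Hermite-Einstein metric.

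\section{The Strominger system and the tangent connection}\label{sec-system}

\noindent
Let $X$ be a compact connected complex threefold with a nowhere vanishing holomorphic $3$-form $\Psi$. We identify a Hermitian metric with its fundamental form $F$. A unitary connection is an \emph{instanton} if its curvature has type $(1,1)$ and its wedge product with $F^2$ vanishes. A solution of the Strominger system consists of a metric $F$ with
\begin{equation}\label{balanced}
d\left(\|\Psi\|_F\,F^2\right)=0,
\end{equation}
a metric connection $\nabla$ on the tangent bundle, and an instanton $A$ on a Hermitian vector bundle $E$, such that \eqref{anomaly} holds. By \eqref{balanced} the metric $\|\Psi\|_F^{1/2}F$ is balanced, that is, its square is closed.

The connections that we construct are unitary, and $\tr$ is the complex trace. The slope parameter of \cite{IU} is a positive multiple of ours. Rescaling $F$ rescales $\alpha'$, so only the sign of $\alpha'$ matters for existence.

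\begin{dfn}
A solution is called
\begin{enumerate}[\rm(i)]
\item a \emph{Chern solution} if $\nabla$ is the Chern connection of $F$;
\item an \emph{instanton solution} if $\nabla$ is an instanton on $(T^{1,0}X,F)$;
\item a \emph{Hermite-Einstein solution} if $\Omega$ is the Chern curvature of a Hermitian metric $h_T$ on the holomorphic tangent bundle $TX$, and $\Omega\wedge F^2=0$.
\end{enumerate}
\end{dfn}

In (iii) we regard the Chern connection of $h_T$ as $F$-unitary by means of a smooth bundle isometry $(TX,h_T)\to(TX,F)$. This does not change $\tr\Omega\wedge\Omega$, so Hermite-Einstein solutions are instanton solutions.

Consider holomorphic families $(X_\bt)_{\bt\in\Delta}$ over a disc centred at $0$. As in \cite{Pop,IU}, a property is \emph{open}, or \emph{stable}, if it always passes from $X_0$ to all nearby fibres. It is \emph{closed} if it holds on $X_0$ whenever it holds on all the other fibres.

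Our obstruction to Hermite-Einstein solutions is the classical Bochner argument.

\begin{lemma}\label{bochner}
Suppose that $X$ has a Hermite-Einstein solution. For every holomorphic vector field $Z\not\equiv0$ there is a holomorphic $1$-form $\varphi$ with $\varphi(Z)=1$.
\end{lemma}

\begin{proof}
Since $\Omega\wedge F^2=0$, the $F$-trace of $i\partial\db|Z|^2_{h_T}$ equals $|\nabla^{h_T}Z|^2$. By Hopf's maximum principle $|Z|_{h_T}$ is constant, and so $Z$ is parallel. Then $\varphi=h_T(\,\cdot\,,Z)/|Z|^2_{h_T}$ is parallel, hence holomorphic.
\end{proof}

\section{The Strominger system on elliptic bundles over K3 surfaces}\label{sec-K3}

\noindent
Let $\TT=\CC/\ZZ[i]$, and let $\pi\colon X\to S$ be a holomorphic principal $\TT$-bundle over a K3 surface with holomorphic symplectic form $\sigma$. Its characteristic class $c$ is defined by the exact sequence
\begin{equation}\label{exp}
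H^1(S,\cO(\TT))\longrightarrow H^2(S,\ZZ[i])\longrightarrow H^2(S,\cO).
\end{equation}
We assume $c\neq0$, and we omit pull-backs of forms from the notation.

Let $Z$ be the holomorphic vector field generating the action. Choose an invariant $(1,0)$-form $\theta$ with $\theta(Z)=1$. Then $d\theta$ is a closed form on $S$ with no $(0,2)$-part, and it represents $c$ up to sign. Hence $\Psi=\sigma\wedge\theta$ is closed and trivializes the canonical bundle.

\begin{prop}\label{criterion}
The following conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ has a balanced metric;
\item $S$ has a K\"ahler class $\kappa$ with $\kappa\cdot c=0$;
\item for every $\alpha'\neq0$, $X$ has a Chern solution and an instanton solution.
\end{enumerate}
\end{prop}

For Chern solutions, the implication (b)$\Rightarrow$(c) goes back to \cite{FY1,FY2,BBFTY}. For instanton solutions it is in \cite{GF} when $c$ has type $(1,1)$. We need both signs of $\alpha'$ and classes with a $(2,0)$-part, so we include a proof.

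\begin{proof}
Clearly (c) implies (a). If $F$ is balanced, the fibre integral $\pi_*F^2$ is a closed positive $(1,1)$-form on $S$, and
$\int_S\pi_*F^2\wedge d\theta=\int_XF^2\wedge d\theta=0$.
Thus (a) implies (b). Assume (b), and let $\omega$ be the Ricci-flat K\"ahler form in $\kappa$.

\smallskip
\emph{The ansatz.} The form $d\theta$ differs from its harmonic representative by $d\zeta$, where $\db\zeta^{0,1}=0$. As $H^{0,1}(S)=0$, we may take $\zeta$ of type $(1,0)$ and absorb it in $\theta$. Then
$$d\theta=\lambda\sigma+\beta,$$
with $\lambda\in\CC$ and $\beta$ harmonic of type $(1,1)$. The condition $\kappa\cdot c=0$ gives $\beta\wedge\omega=0$, so $\beta$ is anti-self-dual. For a function $w>0$ on $S$ and a constant $r>0$, put
$$F=w\,\omega+r\,i\theta\wedge\bar\theta .$$
The form $\|\Psi\|_FF^2$ is a constant multiple of $w\,\omega^2+2r\,\omega\wedge i\theta\wedge\bar\theta$. It is closed because $\omega\wedge d\theta=0$. The same expression shows that anti-self-dual connections on $S$ pull back to instantons. From $\db\theta=\beta$ and $\partial\theta=\lambda\sigma$ we get
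$$i\partial\db F=i\partial\db w\wedge\omega+r\mu,\qquad \mu=|\lambda|^2\sigma\wedge\bar\sigma-\beta\wedge\bar\beta,\qquad \int_S\mu>0 .$$

Let $E$ be trivial and flat if $\alpha'>0$. If $\alpha'<0$, let $E=\pi^*(TS\oplus TS)$, with the Levi-Civita connection of $\omega$, which is anti-self-dual.

The holomorphic bundle $W=TX/\TT$ on $S$ satisfies $\pi^*W=TX$ and is an extension $0\to\cO\to W\to TS\to0$. So $c_1(W)=0$ and $c_2(W)=24$, and every connection on $W$ has $\int_S\tr\Omega\wedge\Omega=192\pi^2$. If $\nabla$ is pulled back from $W$, then \eqref{anomaly} is the following equation on $S$:
\begin{equation}\label{scalar}
i\partial\db w\wedge\omega=\frac{\alpha'}4\left(\tr\Omega\wedge\Omega-\tr\Omega^A\wedge\Omega^A\right)-r\mu .
\end{equation}
We fix $r=48\pi^2|\alpha'|/\int_S\mu$, so that the right hand side has integral zero.

\smallskip
\emph{Instanton solutions.} The form $\theta$ splits $W$ smoothly as $\cO\oplus TS$. Take the sum of the trivial and the Levi-Civita connections. Then \eqref{scalar} is a solvable Poisson equation, and adding a constant to $w$ makes it positive. A bundle isometry makes the connection $F$-unitary.

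\smallskip
\emph{Chern solutions.} In this splitting the Dolbeault operator of $W$ is upper triangular, with an off-diagonal entry $b$. For $\varepsilon\in\RR$, let $W_\varepsilon$ be the holomorphic bundle obtained by replacing $b$ with $\varepsilon b$. Give it the metric corresponding to $(1+v)\omega+r\,i\theta\wedge\bar\theta$, and let $P(v,\varepsilon)$ be the form $\tr\Omega\wedge\Omega$ of its Chern connection. It depends smoothly on $\varepsilon$ and on the $2$-jet of $v$, and its integral is $192\pi^2$.

Put $w=\varepsilon^{-2}(1+v)$ with $\varepsilon>0$. Multiplication by $\varepsilon^{-1}$ on the summand $TS$ is a holomorphic isometry from $(W,F)$ to $W_\varepsilon$. Thus \eqref{scalar} becomes
$$i\partial\db v\wedge\omega-\varepsilon^2\Big(\frac{\alpha'}4\big(P(v,\varepsilon)-\tr\Omega^A\wedge\Omega^A\big)-r\mu\Big)=0 .$$
For $\varepsilon\in\RR$ and small $v\in C^{2,1/2}(S)$ of mean zero, the left hand side defines a smooth map into the $C^{0,1/2}$ four-forms of integral zero. It vanishes at $(0,0)$, where its derivative in $v$ is an isomorphism. The implicit function theorem gives a small solution $v$ for small $\varepsilon>0$. The equation is elliptic at this solution, so $v$ is smooth.
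\end{proof}

\begin{prop}\label{HE-criterion}
Let $\alpha'\neq0$. Then $X$ has a Hermite-Einstein solution with slope $\alpha'$ if and only if $c\in H^{2,0}(S)$.
\end{prop}

\begin{proof}
If $c\in H^{2,0}(S)$, every K\"ahler class satisfies (b), and $\beta=0$ in the preceding proof. So $\theta$ is holomorphic and splits $TX$ holomorphically as $\cO\oplus\pi^*TS$. The instanton solution found above is then Hermite-Einstein.

Conversely, Lemma~\ref{bochner} gives a holomorphic $1$-form with value $1$ on $Z$. Its average over $\TT$ is a holomorphic choice of $\theta$, for which $d\theta$ has type $(2,0)$.
\end{proof}

Simply connected bundles over K3 surfaces carrying such a holomorphic $1$-form appear, for a different purpose, in \cite[Theorem 6.1]{BD}.

\section{Stability and closedness fail for simply connected threefolds}\label{sec-families}

\noindent
Let $\Lambda=U^{3}\oplus E_8(-1)^{2}$ be the K3 lattice. Let $e_j,f_j$ be the standard basis of the $j$-th copy of $U$, so that $e_j^2=f_j^2=0$ and $e_j\cdot f_j=1$. A \emph{root} is a vector $\delta\in\Lambda$ with $\delta^2=-2$. A \emph{period} is a vector $\sigma\in\Lambda_\CC$ with $\sigma^2=0$ and $\sigma\cdot\bar\sigma>0$. A \emph{positive pair} $(\sigma,\kappa)$ consists of a period and a vector $\kappa\in\Lambda_\RR$ with $\kappa\cdot\sigma=0$ and $\kappa^2>0$. We use three standard facts; see \cite[Chapter VIII]{BHPV} and \cite[Chapters 6--8]{Huy}.

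\begin{enumerate}[\rm(K1)]
\item If no root is orthogonal to the positive pair $(\sigma,\kappa)$, there is a marked K3 surface with $H^{2,0}=\CC\sigma$ on which $\kappa$ is a K\"ahler class.
\item The period map of the Kuranishi family of a marked K3 surface is a local biholomorphism.
\item The K\"ahler cone is a connected component of the set of real $(1,1)$-classes of positive square that are orthogonal to no root of type $(1,1)$.
\end{enumerate}

For $\Real z>0$ put
$$\sigma_z=z(e_1+ie_2)+f_1+if_2,\qquad c=\sigma_1\in\Lambda\otimes\ZZ[i].$$
We have $\sigma_z\cdot\sigma_{z'}=0$ and $\sigma_z\cdot\overline{\sigma_z}=4\Real z$. So each $\sigma_z$ is a period orthogonal to $c$. All the bundles in this section have characteristic class $c$.

\begin{lemma}\label{family}
Let $p\colon\mathcal S\to\Delta$ be a holomorphic family of marked K3 surfaces $S_\bt$ whose periods are orthogonal to $c$. There is a holomorphic family of principal $\TT$-bundles $X_\bt\to S_\bt$ with class $c$. Every $X_\bt$ is simply connected and has trivial canonical bundle.
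\end{lemma}

\begin{proof}
View $c$ in $H^2(\mathcal S,\ZZ[i])$. Since $\Delta$ is Stein, $H^2(\mathcal S,\cO)=H^0(\Delta,R^2p_*\cO)$, and $R^2p_*\cO$ is a line bundle with fibres $H^{0,2}(S_\bt)$. The image of $c$ vanishes in each fibre, because $c$ is orthogonal to the period. By the sequence \eqref{exp} for $\mathcal S$, there is a holomorphic principal $\TT$-bundle on $\mathcal S$ with class $c$. Its total space is the required family.

Up to sign, the boundary map $H_2(S_\bt,\ZZ)=\pi_2(S_\bt)\to\pi_1(\TT)=\ZZ[i]$ is evaluation of $c$. It is onto, since $c\cdot e_1=1$ and $c\cdot e_2=i$. Hence $\pi_1(X_\bt)=0$.
\end{proof}

The first family is a K3 analogue of the deformation of the Iwasawa manifold in \cite{AB}.

\begin{thrm}\label{not-open}
There is a holomorphic family $(X_\bt)_{\bt\in\Delta}$ of compact simply connected threefolds with trivial canonical bundle such that
\begin{enumerate}[\rm(i)]
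\item for every $\alpha'\ne0$, $X_0$ has a Chern solution and a Hermite-Einstein solution;
\item no $X_\bt$ with $\bt\neq0$ is balanced.
\end{enumerate}
Thus the existence of each of the three kinds of solution is unstable.
\end{thrm}

\begin{proof}
The vectors $c+\bt e_3$ are periods orthogonal to $c$. By (K1) with a generic $\kappa$, and by (K2), they are the periods of a family $S_\bt$ over a small disc. Apply Lemma~\ref{family}. Since $c\in H^{2,0}(S_0)$, part (i) follows from Propositions~\ref{criterion} and~\ref{HE-criterion}.

Suppose that $X_\bt$ is balanced and $\bt\neq0$. Then some K\"ahler class $\kappa$ is orthogonal to $c$ and to $c+\bt e_3$, hence to $e_3$. So $e_3$ is orthogonal to the positive $3$-plane spanned by $\Real c$, $\Imag c$ and $\kappa$. As $\Lambda$ has signature $(3,19)$, this contradicts $e_3^2=0$.
\end{proof}

The other two families have periods $\sigma_z$. Here the central surface must be chosen with care, because a period does not determine which chamber is the K\"ahler cone.

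\begin{lemma}\label{chamber}
Let $\Real z_0>0$. Over a small disc there is a holomorphic family of marked K3 surfaces $S_\bt$ with periods $\sigma_{z_0+\bt}$, such that every $S_\bt$ with $\bt\ne0$ has a K\"ahler class orthogonal to $c$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_1\oplus\Lambda_2$, where $\Lambda_1=\langle e_1,f_1,e_2,f_2\rangle$ and $\Lambda_2=\Lambda_1^\perp$. Choose $\kappa\in\Lambda_2\otimes\RR$ of positive square and orthogonal to no non-zero vector of $\Lambda_2$. Then $\kappa\cdot c=0$, and all the pairs $(\sigma_z,\kappa)$ are positive.

The orthogonal complements of positive pairs in a compact set are uniformly negative definite, so together they contain only finitely many roots. We can therefore find a disc $\Delta$, and an open ball $\mathcal V\subset\Lambda_\RR$ around $\kappa$ consisting of vectors of positive square, with this property: a root orthogonal to a positive pair $(\sigma_{z_0+\bt},x)$, with $\bt\in\Delta$ and $x\in\mathcal V$, is also orthogonal to $(\sigma_{z_0},\kappa)$. Such a root lies in $\Lambda_1$, by the choice of $\kappa$. If $\bt\ne0$, it is also orthogonal to $e_1+ie_2$ and $f_1+if_2$, hence to $\Lambda_1$, which is impossible. Thus
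\begin{equation}\label{no-walls}
\text{for $\bt\in\Delta-\{0\}$ and $x\in\mathcal V\cap\sigma_{z_0+\bt}^\perp$, no root is orthogonal to $(\sigma_{z_0+\bt},x)$.}
\end{equation}

Choose $\kappa_0\in\mathcal V\cap\sigma_{z_0}^\perp$ such that no root is orthogonal to $(\sigma_{z_0},\kappa_0)$. Let $S_0$ be given by (K1), and extend it to a family by (K2). A K\"ahler metric on $S_0$ extends to a smooth family of K\"ahler metrics on the nearby fibres \cite{KS}. After shrinking $\Delta$, each $S_\bt$ therefore has a K\"ahler class $\kappa_\bt\in\mathcal V$. For $\bt\neq0$, apply \eqref{no-walls} along the segment from $\kappa_\bt$ to $\kappa$. By (K3), $\kappa$ is a K\"ahler class on $S_\bt$.
\end{proof}

\begin{thrm}\label{not-closed}
There is a holomorphic family $(X_\bt)_{\bt\in\Delta}$ of compact simply connected threefolds with trivial canonical bundle such that
\begin{enumerate}[\rm(i)]
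\item for every $\bt\neq0$ and $\alpha'\ne0$, $X_\bt$ has a Chern solution and an instanton solution;
\item $X_0$ is not balanced.
\end{enumerate}
Thus neither the existence of Chern solutions nor that of instanton solutions is closed.
\end{thrm}

\begin{proof}
Apply Lemmas~\ref{chamber} and~\ref{family} with $z_0=1+i$. Part (i) follows from Proposition~\ref{criterion}.

The root $\delta=e_1+e_2-f_1$ satisfies $\delta\cdot\sigma_z=1+i-z$, so it has type $(1,1)$ on $S_0$. A real class orthogonal to both $\sigma_{1+i}$ and $c=\sigma_1$ is orthogonal to $\Lambda_1$, and in particular to $\delta$. By (K3) it is not K\"ahler. Proposition~\ref{criterion} gives (ii).
\end{proof}

\begin{thrm}\label{HE-not-open}
There is a holomorphic family $(X_\bt)_{\bt\in\Delta}$ of compact simply connected balanced threefolds with trivial canonical bundle such that, for every $\alpha'\neq0$,
\begin{enumerate}[\rm(i)]
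\item $X_0$ has a Hermite-Einstein solution;
\item no $X_\bt$ with $\bt\ne0$ has one, although all fibres have Chern and instanton solutions.
\end{enumerate}
\end{thrm}

\begin{proof}
Apply Lemmas~\ref{chamber} and~\ref{family} with $z_0=1$. Condition (b) of Proposition~\ref{criterion} holds for $\bt\neq0$ by construction, and for $\bt=0$ because $c$ is the period of $S_0$. Finally, $c\in\CC\sigma_{1+\bt}$ only for $\bt=0$, and Proposition~\ref{HE-criterion} applies.
\end{proof}

\section{Closedness with negative $\alpha'$ fails in the balanced class}\label{sec-Ghys}

\noindent
In this section the fibres are quotients of $G={\rm SO}(3,\CC)\cong{\rm PSL}(2,\CC)$. Put $K={\rm SO}(3)$, so that $G/K$ is hyperbolic $3$-space. We identify the Lie algebra with $(\CC^3,\times)$, with basis $\be_1,\be_2,\be_3$, and we sum over repeated indices. The left-invariant holomorphic forms $\theta^a$ and the dual vector fields $Z_a$ satisfy
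$$d\theta^a=-\tfrac12\epsilon_{abc}\,\theta^b\wedge\theta^c,\qquad [Z_a,Z_b]=\epsilon_{abc}Z_c,\qquad [Z_a,\bar Z_b]=0 .$$
Set $F_0=i\theta^a\wedge\bar\theta^a$, $\Psi_0=\theta^1\wedge\theta^2\wedge\theta^3$ and $\nu=F_0^3/6$, with norms normalized by $\|\Psi_0\|_{F_0}=1$. The left-invariant vector fields preserve $\nu$, and
\begin{equation}\label{F0}
i\partial\db F_0=d\theta^a\wedge d\bar\theta^a=\tfrac12F_0^2 .
\end{equation}

\subsection*{The manifolds}
Let $r_1,\dots,r_{12}$ be the reflections in the faces of a right-angled hyperbolic dodecahedron, the first two faces being disjoint. The defining relations of the group they generate are $r_j^2=1$, and $(r_jr_l)^2=1$ for adjacent faces. Its orientation preserving subgroup $\Gamma'$ is a cocompact lattice in $G$. It is generated by the involutions $r_jr_l$ of adjacent faces, so
\begin{equation}\label{b1}
{\rm Hom}(\Gamma',\CC)=0 .
\end{equation}
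Let $r_1$ and $r_2$ act on $\RR$ by $x\mapsto-x$ and $x\mapsto1-x$, and let the other reflections act trivially. This respects the relations. Write the action of $\gamma\in\Gamma'$ as $x\mapsto\chi(\gamma)x+n(\gamma)$. Then $\Gamma=\ker\chi$ has index two in $\Gamma'$, and $n\colon\Gamma\to\ZZ$ is a surjective homomorphism. Let $M$ be the compact manifold $\Gamma\backslash G$.

Choose a smooth compactly supported function $\rho$ on $G/K$ whose $\Gamma'$-translates sum to $1$, and put $u(g)=\sum_{\gamma\in\Gamma'}n(\gamma)\rho(\gamma^{-1}gK)$. Then
\begin{equation}\label{u}
u(\gamma gk)=\chi(\gamma)u(g)+n(\gamma),\qquad \gamma\in\Gamma',\ k\in K .
\end{equation}
In particular $\eta=du$ is a closed real $1$-form on $M$.

For $Y\in\CC^3$, let $\Gamma$ act holomorphically on $G$ by
$$T_\gamma(g)=\gamma\, g\exp(n(\gamma)Y),$$
and denote the quotient by $M_Y$. These are among the deformations found by Ghys \cite{Ghys}. We need the following explicit description.

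\begin{lemma}\label{ghys}
For $Y$ in a small ball around $0$, the $M_Y$ form a holomorphic family of compact balanced threefolds with trivial canonical bundle. Moreover, $M_Y$ is the manifold $M$ with the $(1,0)$-coframe $\theta^a_Y=\theta^a+Y^a\eta$, and $\Psi_Y=\theta_Y^1\wedge\theta_Y^2\wedge\theta_Y^3$ is holomorphic.
\end{lemma}

\begin{proof}
The map $\Phi_Y(g)=g\exp(u(g)Y)$ satisfies
$$\Phi_Y(\gamma g)=T_\gamma\Phi_Y(g)\quad(\gamma\in\Gamma),\qquad \Phi_Y^*\theta=\Ad(\exp(-uY))\,\theta_Y .$$
Since $\eta$ is bounded, $\Phi_Y$ is a local diffeomorphism for small $Y$. The preimages of $g$ are the points $g\exp(-xY)$ with $x=u(g\exp(-xY))$. For small $Y$ the right hand side is a contraction of $\RR$, so $\Phi_Y$ is bijective. Thus $(g,Y)\mapsto(\Phi_Y(g),Y)$ is a diffeomorphism conjugating left multiplication to the new action. This gives the holomorphic family and the coframe. As $\det\Ad=1$, we have $\Psi_Y=\Phi_Y^*\Psi_0$.

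On $M_Y$ the real $(2,2)$-form $i\partial\db(i\theta_Y^a\wedge\bar\theta^a_Y)$ is closed, and by \eqref{F0} it is positive for small $Y$. A positive $(2,2)$-form on a threefold is the square of a Hermitian metric \cite{Mi}.
\end{proof}

The main step is the next result.

\begin{prop}\label{existence}
For all sufficiently small $\bt\in\CC$, the manifold $M_{\bt\be_3}$ carries a metric $F$ satisfying \eqref{balanced} and an instanton of rank two, with curvature $\Omega^h$, such that $i\partial\db F=\tr\Omega^h\wedge\Omega^h$.
\end{prop}

At $\bt=0$ we start from the invariant metric and instanton studied in \cite{FeiY,OUV}. Following the approach by Aeppli classes in \cite{GRST}, we first solve the anomaly equation identically. We then apply the implicit function theorem to the other equations. The linearized operator has a kernel, which we remove by imposing a finite symmetry.

\subsection*{The anomaly equation}
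Let $D$ be a flat connection on a vector bundle over a complex manifold, and give the bundle the holomorphic structure $D^{0,1}$. For a Hermitian metric $h$, the expression $\psi=h^{-1}dh$ in $D$-parallel frames defines a global $1$-form with values in the $h$-selfadjoint endomorphisms. Write $p=\psi^{1,0}$ and $q=\psi^{0,1}$. The Chern curvature is $\Omega^h=\db p$. The next lemma is the Wess-Zumino form of the Bott-Chern transgression; compare \cite{LMNS}.

\begin{lemma}\label{WZ}
Let $B$ be a real $2$-form such that $\frac i3\tr\psi^3-dB$ has type $(3,0)+(0,3)$. Then the real $(1,1)$-form $F=i\tr(p\wedge q)-B^{1,1}$ satisfies $i\partial\db F=\tr\Omega^h\wedge\Omega^h$.
\end{lemma}

\begin{proof}
In a parallel frame $d\psi=-\psi^2$, so $\partial p=-p^2$ and $\partial q=-\Omega^h-pq-qp$. Hence $\partial\tr(pq)=\tr(p\,\Omega^h)+\tr(p^2q)$. The hypothesis says that $i\tr(p^2q)=\partial B^{1,1}+\db B^{2,0}$. Therefore $\partial F=i\tr(p\,\Omega^h)+\db B^{2,0}$, and we apply $-i\db$.
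\end{proof}

Choose $\tau_a\in\mathfrak{su}(2)$ with $\tau_a\tau_b=-\frac14\delta_{ab}+\frac12\epsilon_{abc}\tau_c$. The connection $D=d+\bar\theta^a\tau_a$ on $E_0=M\times\CC^2$ is flat. For the standard metric $h=1$ we get $\psi_0=(\theta^a-\bar\theta^a)\tau_a$. On $M_0$ this gives
\begin{equation}\label{base}
i\tr(p\wedge q)=\tfrac12F_0,\qquad \Omega^h=\epsilon_{abc}\,\theta^a\wedge\bar\theta^b\,\tau_c,\qquad \tfrac i3\tr\psi_0^3=\Imag\Psi_0-\tfrac12dF_0 .
\end{equation}

Our unknowns are functions $f\colon M\to\CC^3$ and $s\colon M\to\RR^3$. For a vector $v$ write $\hat v=iv_a\tau_a$. Let $h=\exp\hat s$, and let $\psi_\lambda$ be the form associated with the metric $\exp(\lambda\hat s)$. Put
\begin{align*}
\xi&=s_a\Real\theta^a-if_a\theta^a+i\bar f_a\bar\theta^a,\\
B&=-\tfrac12F_0-\eta\wedge\Imag(\bt\,\theta^3)+i\int_0^1\tr(\hat s\,\psi_\lambda^2)\,d\lambda-d\xi .
\end{align*}
Both forms are real. From $\frac{d}{d\lambda}\psi_\lambda=D\hat s+[\psi_\lambda,\hat s]$ we get $\frac d{d\lambda}\tr\psi_\lambda^3=3\,d\tr(\hat s\,\psi_\lambda^2)$. Also $\Psi_{\bt\be_3}=\Psi_0+d(\bt\,\eta\wedge\theta^3)$. Together with \eqref{base}, these identities give
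$$\tfrac i3\tr\psi_1^3-dB=\Imag\Psi_{\bt\be_3}.$$
So Lemma~\ref{WZ} applies on $M_{\bt\be_3}$. For every smooth $(f,s)$, the form
\begin{equation}\label{F}
F=i\tr(p\wedge q)-B^{1,1},
\end{equation}
with types taken on $M_{\bt\be_3}$, satisfies $i\partial\db F=\tr\Omega^h\wedge\Omega^h$. It depends smoothly on $\bt$ and on the $1$-jet of $(f,s)$. At $(\bt,f,s)=0$ it equals $F_0$, so it is positive nearby.

\subsection*{The remaining equations}
Let $\Xi=\frac12\|\Psi_{\bt\be_3}\|_FF^2$ and $y=\Imag(\bar Z_af_a)$. Define $\mathcal B\colon M\to\CC^3$ and $\mathcal E\colon M\to\RR^3$ by
$$\mathcal B_b\,\nu=i\,d\Xi\wedge\bar\theta^b-i(Z_by)\,\nu,\qquad \hat{\mathcal E}\,\nu=h^{1/2}\,(\Xi\wedge i\Omega^h)\,h^{-1/2}.$$
The last matrix is Hermitian, and it is traceless because $\det h=1$ and $\tr\tau_a=0$. The equation $\mathcal E=0$ is the instanton condition. If $\mathcal B=0$, then $d\Xi\wedge dy=2\sum_b|Z_by|^2\nu$. By Stokes' theorem $y$ is constant, and hence $d\Xi=0$. It is therefore enough to solve $\mathcal B=\mathcal E=0$.

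Let $L_a$ be the matrix of $v\mapsto\be_a\times v$, so that $L_aL_a=-2$. On $\CC^3$-valued functions consider
$$N=-Z_a\bar Z_a,\qquad C=L_aZ_a,\quad\text{that is,}\quad (Cv)_a=\epsilon_{abc}Z_bv_c .$$
The operator $N$ is real, and it is a positive multiple of the Laplacian $d^*d$ of $F_0$.

\begin{lemma}\label{linear}
The map $(\mathcal B,\mathcal E)$ vanishes at $(\bt,f,s)=0$, and its derivative in $(f,s)$ there is
$$\mathcal L(f,s)=\big(Nf-C(\bar f-is),\ \ Ns+2\Imag C(\bar f-is)\big).$$
\end{lemma}

\begin{proof}
Take $\bt=0$. Write $F=iH_{ab}\theta^a\wedge\bar\theta^b$ and $\Omega^h=\Omega_{ab}\theta^a\wedge\bar\theta^b$, and put $P=(\det H)^{1/2}H^{-1}$. Then $\Xi\wedge i\theta^a\wedge\bar\theta^b=P_{ba}\nu$. It follows that
\begin{equation}\label{components}
i\,d\Xi\wedge\bar\theta^b=(Z_aP_{ba})\,\nu,\qquad \Xi\wedge i\Omega^h=P_{ba}\Omega_{ab}\,\nu ;
\end{equation}
for the first identity, integrate $d(\phi\,\Xi\wedge i\bar\theta^b)$ for an arbitrary function $\phi$. Both expressions vanish at the origin, by \eqref{base}.

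A dot denotes the derivative at the origin. We have $\dot p=D^{1,0}\hat s+[p,\hat s]$ and $\dot q=D^{0,1}\hat s+[q,\hat s]$. The commutators cancel in the derivative of $\tr(p\wedge q)$, so
$$\dot F=i\tr(D^{1,0}\hat s\wedge q)+i\tr(p\wedge D^{0,1}\hat s)-i\tr\big(\hat s(pq+qp)\big)+(d\xi)^{1,1}.$$
The coefficients of $\theta^a\wedge\bar\theta^b$ in these four terms are
\begin{gather*}
-\tfrac12Z_as_b,\qquad \tfrac12(\bar Z_bs_a+\epsilon_{abc}s_c),\qquad \tfrac12\epsilon_{abc}s_c,\\
\tfrac12(Z_as_b-\bar Z_bs_a)+i(\bar Z_bf_a+Z_a\bar f_b).
\end{gather*}
Hence $\dot H_{ab}=-i\epsilon_{abc}s_c+\bar Z_bf_a+Z_a\bar f_b$. Since $\dot P=\frac12\tr\dot H-\dot H$, we get
$$\dot P_{ba}=\Real(\bar Z_cf_c)\,\delta_{ab}-i\epsilon_{abc}s_c-\bar Z_af_b-Z_b\bar f_a .$$
Using $Z_aZ_b\bar f_a=Z_bZ_a\bar f_a+(C\bar f)_b$, we find
$$Z_a\dot P_{ba}=\big(Nf-C(\bar f-is)\big)_b+iZ_by .$$
This gives the first component of $\mathcal L$.

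For the second, $\dot\Omega^h=D^{0,1}\dot p$ gives $\dot\Omega_{aa}=\hat v$, where
$$v=-(\bar Z_a+L_a)(Z_a+L_a)s=Ns-2\Real Cs+2s .$$
Moreover $\dot P_{ba}\epsilon_{abc}=2i(\Imag C\bar f-s)_c$. By \eqref{base} and \eqref{components}, $\dot{\mathcal E}=v+2\Imag C\bar f-2s$, as claimed.
\end{proof}

\subsection*{The symmetry}
Let $Q\subset K$ be the group of the four diagonal matrices $k={\rm diag}(k_1,k_2,k_3)$. For $k\in Q$ choose $\gamma_k\in\Gamma'$ with $\chi(\gamma_k)=k_3$. The maps $\phi_k(\Gamma g)=\Gamma\gamma_kgk$ define an action of $Q$ on $M$. We have $\phi_k^*\theta=k\theta$ and, by \eqref{u}, $\phi_k^*\eta=k_3\eta$. So $Q$ acts holomorphically on $M_{\bt\be_3}$ and preserves $\Psi_{\bt\be_3}$.

Call a function $v\colon M\to\CC^3$ \emph{symmetric} if $v\circ\phi_k=kv$ for all $k\in Q$. No non-zero constant is symmetric, and symmetric functions have mean zero. Hence $N\colon C^{2,1/2}\to C^{0,1/2}$ is an isomorphism on symmetric functions.

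If $f$ and $s$ are symmetric, pulling back by $\phi_k$ conjugates both $D$ and $h$ by a lift of $k$ to ${\rm SU}(2)$, and it fixes $\xi$, $B$ and $F$. So $\mathcal B$ and $\mathcal E$ are symmetric as well.

\begin{lemma}\label{iso}
On symmetric pairs, $\mathcal L\colon C^{2,1/2}\to C^{0,1/2}$ is an isomorphism.
\end{lemma}

\begin{proof}
The operator $\mathcal L-N$ has order one, so $\mathcal L$ is elliptic of index zero. Let $(f,s)$ be a symmetric element of its kernel. The two equations give $N(s+2\Imag f)=0$, whence $s=-2\Imag f$. Then $\bar f-is=f$, and the system reduces to
$$(N-C)f=0 .$$

Write $Z_a=\frac12(U_a-iV_a)$ with $U_a,V_a$ real. The $U_a$ generate the right action of $K$, and $[V_a,V_b]=-\epsilon_{abc}U_c$. We have
$$4(N-C)=-(U_a+L_a)(U_a+L_a)-2-V_aV_a+2iL_aV_a ,$$
and the last term is skew-adjoint on $L^2(M,\CC^3)$.

The operators $U_a+L_a$ generate the action $(k\cdot f)(x)=kf(xk)$ of $K$. This action commutes with $N$, with $C$, and with left translation by $\Gamma'$. So each isotypic component of $f$ is symmetric and is annihilated by $N-C$. We may thus assume that $f$ is isotypic. The Casimir operator $-(U_a+L_a)(U_a+L_a)$ then acts on $f$ as $j(j+1)$, where $j\ge0$ is an integer because $K={\rm SO}(3)$. The real part of $\langle(N-C)f,f\rangle=0$ is
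\begin{equation}\label{energy}
\big(j(j+1)-2\big)\|f\|^2+\sum_a\|V_af\|^2=0 .
\end{equation}

If $j\geq1$, then $f$ is annihilated by the $V_a$ and by their brackets. So $f$ is constant, hence zero.

If $j=0$, then $U_cf_b=-\epsilon_{bcd}f_d$, and integration by parts gives
$$\langle V_af_b,V_bf_a\rangle=\|V_af_a\|^2-\epsilon_{abc}\langle U_cf_b,f_a\rangle=\|V_af_a\|^2+2\|f\|^2 .$$
Therefore \eqref{energy} reads
$$\tfrac12\sum_{a,b}\|V_af_b-V_bf_a\|^2+\|V_af_a\|^2=0 .$$
Since $f$ is fixed by $K$, the form $f_a\Imag\theta^a$ on $G$ descends to $G/K$. It is closed because $V_af_b=V_bf_a$, and it is $\Gamma'$-invariant because $f$ is also symmetric. By \eqref{b1} it has a $\Gamma'$-invariant primitive $\phi$. Thus $f_a=V_a\phi$ on $M$, and $\|f\|^2=-\langle V_af_a,\phi\rangle=0$.

In both cases $f=0$, and so $s=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence}]
The pair $(\mathcal B,\mathcal E)$ depends smoothly on $\bt$ and on the $2$-jet of $(f,s)$. Near the origin it therefore defines a smooth map between the symmetric H\"older spaces. By Lemmas~\ref{linear} and~\ref{iso} and the implicit function theorem, for small $\bt$ it has a zero $(f,s)\in C^{2,1/2}$, which tends to $0$ with $\bt$. The system is elliptic at this zero, its symbol being close to that of $N$. Hence $(f,s)$ is smooth. The metric \eqref{F} and the Chern connection of $(E_0,h)$ have the required properties.
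\end{proof}

\subsection*{The degeneration}
We now let a semisimple $Y$ tend to a non-zero nilpotent one.

\begin{thrm}\label{HE-not-closed}
There is a holomorphic family $(X_\bt)_{\bt\in\Delta}$ of compact balanced threefolds with trivial canonical bundle such that
\begin{enumerate}[\rm(i)]
\item for every $\bt\neq0$ and $\alpha'<0$, $X_\bt$ has a Hermite-Einstein solution;
\item $X_0$ has no Hermite-Einstein solution for any $\alpha'$.
\end{enumerate}
Together with Theorem~\ref{HE-not-open}, this shows that the existence of Hermite-Einstein solutions with negative slope is neither open nor closed among balanced threefolds.
\end{thrm}

\begin{proof}
Fix a small $\varepsilon>0$, and put $Y_0=\varepsilon(\be_1+i\be_2)$ and $X_\bt=M_{Y_0+\bt\be_3}$. By Lemma~\ref{ghys}, over a small disc this is a holomorphic family of balanced threefolds with trivial canonical bundle. Since $Y_0\times\be_3=iY_0$, we have
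\begin{equation}\label{Ad}
\Ad(\exp xY_0)\,\be_3=\be_3+ixY_0,\qquad x\in\CC .
\end{equation}

(i) Let $\bt\neq0$. Taking $x=-i/\bt$ in \eqref{Ad} shows that $Y_0+\bt\be_3$ is conjugate to $\bt\be_3$. A right translation of $G$ therefore identifies $X_\bt$ with $M_{\bt\be_3}$. After shrinking $\Delta$, Proposition~\ref{existence} provides $F$ and $(E_0,h)$ on $X_\bt$.

On $M_{\bt\be_3}$ the deck transformations multiply each of the fields $Z_3$ and $Z_1\pm iZ_2$ by a constant. So $TX_\bt$ is a sum of three flat line bundles. The curvature of a Hermitian metric on any of them is exact, and its wedge product with the closed form $\Xi$ has integral zero. The operator $v\mapsto i\partial\db v\wedge\Xi$ is elliptic and selfadjoint, and its kernel consists of the constants. Hence a conformal change of the metric on each summand gives a metric $h_T$ on $TX_\bt$ with $\Omega\wedge F^2=0$.

Take $E=(TX_\bt,h_T)\oplus(E_0,h)$ with its Chern connection. Then
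$$\tr\Omega\wedge\Omega-\tr\Omega^A\wedge\Omega^A=-\tr\Omega^h\wedge\Omega^h=-i\partial\db F .$$
This is a Hermite-Einstein solution with $\alpha'=-4$. Rescaling $F$ gives every negative slope.

(ii) The field $Z=\varepsilon(Z_1+iZ_2)$ descends to $X_0$. If $X_0$ had a Hermite-Einstein solution, Lemma~\ref{bochner} would give a holomorphic $1$-form $\varphi$ with $\varphi(Z)=1$. Lift it to $G$, and consider the holomorphic function $v=\varphi(Z_3)$. By \eqref{Ad}, $(T_\gamma)_*Z_3=Z_3-in(\gamma)Z$, and so
$$v\circ T_\gamma=v+in(\gamma),\qquad\gamma\in\Gamma .$$
The pluriharmonic function $\Real v$ descends to the compact manifold $X_0$, so it is constant. Then $v$ is constant, which contradicts $n\neq0$.
\end{proof}

\begin{rmrk}\label{open-cases}
Two questions are not settled here. The first is whether the existence of Hermite-Einstein solutions with $\alpha'>0$ is closed. Proposition~\ref{existence} does give instanton solutions with $\alpha'>0$, by placing $E_0\oplus\cO$ on the smoothly trivial tangent bundle and taking $E$ flat, but this construction does not use the holomorphic structure of $TX$. The second is whether the existence of Chern solutions, or of general instanton solutions, can jump in a family of balanced threefolds with trivial canonical bundle. By Proposition~\ref{criterion}, it cannot do so among the bundles of Section~\ref{sec-K3}.
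\end{rmrk}

\end{document}
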